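\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\title{Optimal Auctions for ROI-Constrained Bidders:\\
Private Constraints and Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\raggedbottom
\maketitle

\begin{abstract}
A bidder with a return-on-investment (ROI) constraint pays at most a
given fraction of the value she receives. Revenue-optimal randomized
auctions for such bidders were known only for one bidder with one
private parameter. We first solve the single-bidder problem when both
the valuation and the ROI constraint are private. For every joint
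distribution with finite mean, one scalar differential equation
determines the optimal revenue and pricing. We then obtain exactly
optimal dominant-strategy auctions for any number of bidders. For a
broad class of distributions with sufficiently strong private ROI
constraints, the optimal auction offers the highest bidder a convex
pricing function and sells what she leaves to the runner-up at the
runner-up's own bid. It has no reserve price, and it extends to matroid
supply constraints. With a public ROI constraint, we give the auction
in closed form under an explicit condition on the densities.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Advertisers commonly tell a platform the return they require on their
spending, and reject outcomes that fall short of it~\cite{GLP}. Such a
\emph{return-on-investment} (ROI) constraint separates two quantities
that coincide in classical auction theory. A bidder's valuation $v$
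governs what she will pay for one more unit. Her \emph{unit-payment
cap} $c=v/r$, where $r$ is the required return, governs what she can pay
per unit on average. A seller can exploit the difference with
lotteries, so the auction of Myerson~\cite{Myerson} is no longer optimal.

What replaces it has been known only in one-dimensional cases with a
single bidder. Lv et al.~\cite{Lv} find the optimal mechanism when $r$ is
public and marginal revenue is decreasing. Zhuang et al.~\cite{Zhuang}
characterize truthfulness when $v$ and $r$ are both private and solve
the case of public $v$. They leave the fully private single-bidder
problem unresolved. For several bidders, both papers study
deterministic auctions and approximation. To our knowledge, no optimal
randomized auction was known for two or more bidders, even with public
ROI constraints.

Our first result settles the single-bidder problem
(Theorem~\ref{thm:single}). It allows correlation between $v$ and $r$,
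atoms, and a production cost, and it needs no regularity assumption.
The starting point is that each type's payment is concave in the
distribution of marginal prices that the seller offers. This leads to a
concave function $W$ of the average price, which is the unique solution
of a first-order equation. The maximum of $W$ is the optimal revenue, and
the tangents of $W$ identify the optimal marginal prices.

We then use this solution to sell to many bidders. The \emph{sharing
auction} ranks bidders by cap and treats the second-highest cap as a
production cost. It offers the highest bidder her optimal pricing
function for that cost, and charges the runner-up her full cap for each
unit that is left. The runner-up can be willing to pay her bid, because
raising it makes the highest bidder leave more. We give three
single-bidder conditions under which this auction is truthful, and show
that it is then optimal among all truthful auctions
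(Theorem~\ref{thm:sharing}).

Finally, we verify the conditions in two settings. With a public ROI
constraint, they hold for every $r>1$ if the cap densities decrease fast
enough, and the auction has a closed form (Theorem~\ref{thm:public}).
With private valuations and private ROI constraints, they hold for
possibly asymmetric bidders whose caps have standard distributions
truncated away from zero, once ROI constraints from a class that
includes uniform ones are strong enough (Theorem~\ref{thm:private}). The
latter result covers any matroid supply constraint without a
monopolist. The many-bidder problem outside these conditions remains
open.

\section{Auction Model}\label{sec:model}

We use the utility model of~\cite{Lv,Zhuang}. There are $n$ bidders.
Bidder $i$ has a type $t_i=(v_i,c_i)$ with $0\le c_i\le v_i$, and her ROI
constraint is $r_i=v_i/c_i$. An outcome for her is a probability $x$ of
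being served, also called a quantity, and a payment $p$. The outcome is
\emph{affordable} if $p\le c_ix$. Her utility is $v_ix-p$ if it is
affordable and $-\infty$ otherwise.

A \emph{mechanism} measurably maps reported types to quantities
$x_i\ge0$ and payments $p_i\ge0$. For a single item we require
$\sum_ix_i\le1$. More generally, the sets of bidders that can be served
together may be the independent sets of a matroid, and then $x$ must be
a convex combination of their indicator vectors. A mechanism is
\emph{truthful} if, at every profile, reporting her type maximizes each
bidder's utility and makes it nonnegative.

Types are independent across bidders. Bidder $i$'s type is drawn from a
known distribution on her type space $T_i$, with $\E[v_i]<\infty$. Unless
we say otherwise, this distribution is arbitrary. We write $H_i$ for the
distribution function of $c_i$, $\bar H_i=1-H_i$, and $h_i$ for the
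density when there is one. The supremum of expected revenue over
truthful mechanisms is $\OPT$.

\section{Optimal Pricing for a Single Bidder}\label{sec:single}

In this section there is one bidder, and the seller has a cost
$\kappa\ge0$ per unit. She maximizes the \emph{profit} $\E[p-\kappa x]$.
Revenue is the case $\kappa=0$. In later sections $\kappa$ will be a
competitor's cap.

\subsection{Pricing Functions}

A \emph{pricing function} is a function
$\pi(x)=\int_0^x\pi'(y)\,dy$ on $[0,1]$ whose \emph{marginal price}
$\pi':(0,1)\to[0,\infty)$ is nondecreasing and left-continuous. We allow
$\pi(1)=\infty$. Its \emph{average price} is $a(x)=\pi(x)/x\le\pi'(x)$.
Type $t$ buys the largest affordable quantity that maximizes her
utility. We denote it by $x_\pi(t)$ and her payment by $p_\pi(t)$. This
defines a truthful mechanism.

The first lemma is Theorem~7 of Zhuang et al.~\cite{Zhuang}, extended to
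unbounded types and payments of either sign. We include a proof because
we need this form.

\begin{lemma}\label{lem:reduction}
Suppose each type in some set is assigned an affordable outcome
$(x(t),p(t))\in[0,1]\times\mathbb R$ and weakly prefers it to every other
assigned outcome. Then some pricing function satisfies
$p_\pi(t)\ge\max\{p(t),0\}$ for all these types.
\end{lemma}

Type $(v,c)$ buys at least $x$ exactly when $v\ge\pi'(x)$ and
$c\ge a(x)$. Define
\[
S(u,a)=\Pr[v\ge u,\ c\ge a],\qquad R(u,a)=(u-\kappa)S(u,a).
\]
The profit of $\pi$ is then
\begin{equation}\label{eq:profit}
\int_0^1R\bigl(\pi'(x),a(x)\bigr)\,dx .
\end{equation}
Thus $R(\cdot,a)$ is the profit curve that the seller faces on the next
unit, once the average price has reached $a$.

\subsection{Characterization}

A high marginal price earns more on the next unit, but it raises the
average price and so excludes low caps from all later units. The
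following condition on a function $W$ balances the two effects:
\begin{description}
\item[(T)] $W(a)+(u-a)W'(a)\ge R(u,a)$ for every $u\ge a$, with equality
for some $u\ge a$ if $W'(a)>0$.
\end{description}
In words, the tangent to $W$ at $a$ lies above the curve $R(\cdot,a)$ to
the right of $a$, and touches it as long as $W$ is increasing. At a kink
of a concave function, $W'$ denotes the left derivative.

\begin{theorem}\label{thm:single}
For every distribution of $(v,c)$ with $\E[v]<\infty$ and every
$\kappa\ge0$, there is exactly one nondecreasing, locally absolutely
continuous function $W$ on $[\kappa,\infty)$ that has $W(\kappa)=0$ and
satisfies \emph{\textbf{(T)}} for almost every $a$. Moreover:
\begin{enumerate}
\item $W$ is concave and has a smallest maximizer $z<\infty$. The value
$W(a)$ is the largest profit of a pricing function with $\pi'\ge\kappa$
and $\pi(1)\le a$.
\item Every truthful mechanism satisfies
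$\E[\max\{p-\kappa x,0\}]\le W(z)$.
\item Some pricing function with $\pi'\ge\kappa$ and $\pi(1)=z$ has
profit $W(z)$. A pricing function with these two properties has that
profit if and only if $u=\pi'(x)$ gives equality in
\emph{\textbf{(T)}} at $a=a(x)$ for almost every $x$.
\end{enumerate}
\end{theorem}

We write $\Pi(\kappa)=W(z)$ for the optimal profit. Wherever
$W(a)>R(a,a)$ and $a<z$, condition \textbf{(T)} is the differential
equation
\begin{equation}\label{eq:ode}
W'(a)=\max_{u>a}\frac{R(u,a)-W(a)}{u-a}.
\end{equation}
The seller integrates it until the slope reaches zero. Suppose the
touching point $u(a)>a$ is nondecreasing on $(\kappa,z)$. Since
$xa'(x)=\pi'(x)-a(x)$, an optimal pricing function then sells the
quantity
\begin{equation}\label{eq:quantity}
x(a)=\exp\left(-\int_a^z\frac{ds}{u(s)-s}\right)
\end{equation}
at average price $a$, and sells quantities below $x(\kappa+)$ at cost.

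When $c=v$, the function $W$ is the least nondecreasing concave majorant
of the usual price--profit curve, and a posted price is optimal. When
$v$ is public, the touching point is $u=v$. When $r$ is public and
marginal revenue is decreasing, it is $u=ra$, and for $\kappa=0$
formula~\eqref{eq:quantity} gives the power law of~\cite{Lv,Zhuang}.

For a fully private example, let $\kappa=0$ and let $v$ and $r$ be
independent and uniform on $[0,1]$ and $[1,2]$. For $a\le1/2$ and
$u=sa\le1$ we have $S(u,a)=1-a\,\E[\max\{s,r\}]$. Substitution shows that
$W(a)=a-ba^2$ satisfies \textbf{(T)} up to $z=1/(2b)$, where
\[
b=\min_{s\ge1}\frac{s\,\E[\max\{s,r\}]}{2s-1}\approx1.218 .
\]
The minimizer $s^*\approx1.524$ is the root of $4s^3-7s^2+4s-4$ in
$(1,2)$. Hence $\pi(x)=zx^{s^*}$ with $z\approx0.410$ is optimal. It earns
$1/(4b)\approx0.205$, while the best posted price earns $1/6$.

\section{Sharing Auctions}\label{sec:sharing}

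We now consider many bidders. The supply constraint is a matroid of rank
$k$ in which every bidder belongs to some basis and no bidder belongs to
all bases. A single item with $n\ge2$ is the case $k=1$. We first bound
the revenue of every truthful auction, and then construct an auction
that meets the bound.

\subsection{Revenue Upper Bound}

Rank the bidders by cap, breaking ties by index. Let $B$ be the greedy
basis for this ranking, and call its members \emph{winners}. The
\emph{replacement} of a winner $i$ is the highest-ranked $j\notin B$ such
that $B-i+j$ is a basis. Each bidder has a \emph{threshold} $\kappa_i$,
determined by the other reports: she wins with a higher cap and loses
with a lower one. A winner's threshold is the cap of her replacement.
For a single item, $\kappa_i=\max_{j\ne i}c_j$ and the replacement is the
runner-up. Let $\Pi_i$ be the optimal profit of Theorem~\ref{thm:single}
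for bidder $i$.

\begin{lemma}\label{lem:upper}
$\displaystyle
\OPT\le\E\Bigl[\sum_{i\in B}\kappa_i\Bigr]
+\sum_{i=1}^n\E\bigl[\Pi_i(\kappa_i)\bigr].$
\end{lemma}

The first term is the revenue of the Vickrey--Clarke--Groves auction run
on caps. The second is the most that can be earned from the winners on
top of it. This decomposition comes from the analysis of lookahead
auctions~\cite{Ronen,CFK}, where it yields a factor-two approximation.
To attain it, a seller must screen each winner optimally and also
collect the replacement's full cap on everything the winner leaves.
Quasilinear bidders generally cannot be charged in this way.
ROI-constrained bidders can.

\subsection{Truthfulness and Optimality}

Assume that the caps in every type space range over a common interval
$[c_0,\bar c)$, with $0<c_0<\bar c\le\infty$, and that every type has
$r\ge\rho>1$. Put
\[
\gamma=\frac1{\rho-1}.
\]
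For each bidder $i$ and cost $\kappa\in[c_0,\bar c)$, measurably choose an
optimal pricing function $\pi_i^\kappa$ as in part~3 of
Theorem~\ref{thm:single}. The \emph{remainder} left by type $t$ is
$\ell_i(t,\kappa)=1-x_{\pi_i^\kappa}(t)$.

\begin{definition}[Sharing auction]
Each winner $i$ receives the outcome that her reported type chooses
under $\pi_i^{\kappa_i}$. Her remainder $\ell_i(t_i,\kappa_i)$ goes to her
replacement, who pays her own reported cap for each unit. Nothing else
is allocated or charged.
\end{definition}

The following conditions involve one bidder at a time.
\begin{description}
\item[(S1)] $\pi_i^\kappa(x)=\kappa x$ for $x\le k/(k+1)$.
\item[(S2)] Under $\pi_i^\kappa$, every type with $c>\kappa$ pays more than
$\kappa$ per unit.
\item[(S3)] For every type $t=(v,c)$, the function
$\kappa\mapsto\kappa^{-\gamma}\ell_i(t,\kappa)$ is nondecreasing on
$[c_0,c]$.
\end{description}

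\begin{theorem}\label{thm:sharing}
If \emph{\textbf{(S1)}}--\emph{\textbf{(S3)}} hold for every bidder and
every cost, then the sharing auction is feasible and truthful, and its
revenue equals the bound in Lemma~\ref{lem:upper}. It is therefore
optimal among all truthful mechanisms.
\end{theorem}

\textbf{(S3)} is the central condition. A replacement who lowers her bid
pays less per unit, but she also lowers the winner's prices and
receives a smaller remainder. If the remainder has elasticity at least
$\gamma$, the second effect dominates. A bid above her cap is
unaffordable. \textbf{(S1)} stops a winner from dropping down to become a
replacement. \textbf{(S2)} removes profitable deviations at ties, which
are the reason deterministic auctions may only approach their optimal
revenue~\cite{Zhuang}.

For a single item and atomless caps, the form of the auction is forced.
Under the hypotheses of the theorem, every optimal auction makes
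inequality~\eqref{eq:pointwise} in the proof of Lemma~\ref{lem:upper}
tight almost surely. So it always sells the item, serves only the two
highest caps, and charges the runner-up her full cap per unit. This
holds for asymmetric bidders too, in contrast with Myerson's ranking by
virtual values.

\section{Optimal Auctions for Many Bidders}\label{sec:many}

It remains to find distributions that satisfy
\textbf{(S1)}--\textbf{(S3)}. We begin with public ROI constraints, where
everything is explicit, and then treat the fully private setting.

\subsection{Public ROI Constraints}

\begin{theorem}\label{thm:public}
Consider a single item and $n\ge2$ bidders with a common public ROI
constraint $r>1$, and let $\gamma=1/(r-1)$. Suppose each $h_i$ is
continuous and positive on $[c_0,\bar c)$ and $c^{3+4\gamma}h_i(c)$ is
nonincreasing. Then the sharing auction with
\[
\pi_i^\kappa(x)=\max\{\kappa x,\ z_i(\kappa)x^r\}
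\]
is truthful and optimal, where $z_i(\kappa)$ is the unique solution
$z\in(\kappa,\bar c)$ of
\[
z\bar H_i(z)=\gamma\int_\kappa^z(c-\kappa)(c/z)^\gamma h_i(c)\,dc .
\]
Moreover, $\Pi_i(\kappa)=(rz-\kappa)\bar H_i(z)$ at $z=z_i(\kappa)$.
\end{theorem}

If $i$ has the highest cap and $j$ the second highest, then $i$ receives
the item with probability $\min\{1,(c_i/z_i(c_j))^\gamma\}$ and pays
$\min\{c_i,z_i(c_j)\}$ per unit. Otherwise $j$ receives it, at price
$c_j$.

For example, let $r=2$ and $\bar H_i(c)=c^{-6}$ on $[1,\infty)$. Then
$z_i(\kappa)=K\kappa$, where $K\approx1.549$ is the root of
$3K^5-25K+12$ above $1$. The same rule is optimal for every $n$. With two
bidders it earns about $15\%$ more than a second-price auction on caps.

\subsection{Private ROI Constraints}

We now let both parameters be private. We fix the cap distributions and
the shapes of the ROI distributions, and use $\rho$ to scale the strength
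of the constraints. Each bidder satisfies two assumptions.
\begin{description}
\item[(D1)] The density $h_i$ is continuous and positive on
$[c_0,\infty)$, with $c_0>0$. For some $\alpha>1$ and $\beta>0$, both
$c^{1+\alpha}h_i(c)$ and $c^{1-\beta}h_i(c)/\bar H_i(c)$ are nonincreasing
for all large $c$.
\item[(D2)] $r_i=\rho\xi_i$, where $\xi_i$ is independent of $c_i$ and has
a continuously differentiable density $g_i$ on an interval
$[1,\bar\xi_i]$. Moreover, $g_i(1)\ge2$ and $s^2g_i(s)$ is nondecreasing.
\end{description}
The type space is $T_i=\{(v,c):c\ge c_0,\ \rho c\le v\le\rho\bar\xi_ic\}$.
Assumption \textbf{(D1)} holds for normal, lognormal, exponential and
gamma distributions conditioned to exceed $c_0$, and for Pareto
distributions with finite mean. Assumption \textbf{(D2)} holds if $\xi_i$
is uniform on $[1,\bar\xi_i]$ with $\bar\xi_i\le3/2$, or if $1/\xi_i$ is
uniform on $[1/2,1]$.

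\begin{theorem}\label{thm:private}
Suppose every bidder satisfies \emph{\textbf{(D1)}} and
\emph{\textbf{(D2)}}. There is a $\rho_0$ such that, for every
$\rho\ge\rho_0$, the sharing auction with the pricing functions given by
\eqref{eq:ode} and \eqref{eq:quantity} is truthful and exactly optimal.
The number $\rho_0$ depends only on the rank $k$ and on which pairs
$(h_i,g_i)$ occur, and not otherwise on $n$ or the matroid.
\end{theorem}

The solution is two-dimensional. The proof shows that $u(a)/a$ lies
strictly inside the range of ROI constraints for $a>\kappa$. Hence some
winners stop buying because the marginal price reaches their valuation,
and others because the average price reaches their cap.

The reason for \textbf{(S3)} is a difference of scales. When $\rho$ is
large, the winner leaves only a small remainder, of order at most
$\gamma\ln(z/\kappa)$. The full price $z$ lies far in the tail of her cap
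distribution, where the density is small, and so $z$ responds strongly to
the cost. The elasticity of the remainder therefore exceeds $\gamma$. The
main work is to prove this uniformly over all costs and types.

\section{Related Work}

Our model and questions come from Lv et al.~\cite{Lv} and Zhuang et
al.~\cite{Zhuang}. The former characterize truthfulness under public ROI
constraints and derive the power law for one bidder. As described
in~\cite{Zhuang}, the journal version adds deterministic auctions and
approximations for several bidders. The latter introduce the
valuation--cap representation and the reduction to convex pricing. Their
proof for public $r$ uses the revenue formula~\eqref{eq:profit}, and it
verifies the power law by differentiating $x$ times a function of the
average price. We use the same device in~\eqref{eq:gap}. What is new in
Theorem~\ref{thm:single} is the concavity of payments and the
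construction of the right function for every distribution.

Other work on ROI constraints uses different preferences or weaker
constraints. Golrezaei et al.~\cite{GLP} and Balseiro et
al.~\cite{Landscape} impose the constraint in expectation over types,
and Balseiro et al.~\cite{Futility} solve a fully private single-agent
problem of this kind for a value maximizer. Bei et al.~\cite{Bei} study
bidders who are privately either value or utility maximizers. Berzack et
al.~\cite{Berzack} extend Myerson's theory to a class of buyer
constraints, and name budget and ROI constraints as a direction beyond
that class. For one buyer with a private budget, the counterparts of
Theorem~\ref{thm:single} are due to Che and Gale~\cite{CheGale}, under
distributional assumptions, and to Devanur and Weinberg~\cite{DW} in
general.

Lemma~\ref{lem:upper} adapts the lookahead argument of Ronen~\cite{Ronen}
and its matroid version by Chawla et al.~\cite{CFK}. Randomizing between
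close bids, including with first-price payments, appears in the work of
Mehta~\cite{Mehta} and Liaw et al.~\cite{LMP}. Their aim is equilibrium
welfare with auto-bidders. Here the shares are derived from optimal
screening of the winner, and they yield exact revenue optimality in
dominant strategies.

\section{Conclusion}

For one bidder with a private valuation and a private ROI constraint,
condition \textbf{(T)} determines the optimal mechanism under every
distribution with finite mean. For many bidders with sufficiently strong
constraints, optimal auctions are assembled from these single-bidder
solutions by selling each winner's remainder to her replacement. Our
many-bidder theorems require caps bounded away from zero and ROI
constraints bounded away from one. In particular, they do not cover the
full-support priors of~\cite{Zhuang}, although Theorem~\ref{thm:single}
and Lemma~\ref{lem:upper} do. Determining how the sharing auction turns
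into Myerson's auction as the constraints weaken is an open problem.

\appendix

\section{Proofs for Section~\ref{sec:single} (Optimal Pricing for a Single Bidder)}

\subsection*{Proof of Lemma~\ref{lem:reduction}}

Discard the types with $p(t)\le0$. If none remain, any pricing function
works. Otherwise let $O$ consist of the remaining outcomes and $(0,0)$.
Fix a remaining type $(v,c)$ with outcome $(x,p)$.

She can afford every $(x',p')\in O$ with $p'\le p$. If not, then
$p'/x'>c\ge p/x$, so a type $(v',c')$ assigned $(x',p')$ can afford
$(x,p)$. Since $v'-p/x>v'-p'/x'\ge0$, that type's preference forces
$x'>x$. This gives $p'>p$, a contradiction. Consequently
\begin{equation}\label{eq:below}
x'\le x-(p-p')/v\qquad\text{for all }(x',p')\in O\text{ with }p'\le p .
\end{equation}

Let $\chi\le1$ be the least nondecreasing concave function on
$[0,\infty)$ with $\chi(p')\ge x'$ on $O$. Its left derivative at $p$ is at
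least $1/v$. Otherwise, take the minimum of $\chi$ and the line through
$(p,\chi(p))$ with slope $1/v$. This function equals $\chi$ to the right
of $p$, still dominates $O$ by~\eqref{eq:below}, and is smaller than
$\chi$ just left of $p$.

Let $\bar x=\sup\chi$. Define $\pi_0(y)=\inf\{p'\ge0:\chi(p')\ge y\}$ for
$0\le y<\bar x$, and extend it to $\bar x$ by its limit. This function is
convex and nondecreasing, with $\pi_0(0)=0$. At $y=\chi(p)\ge x$ it has
value $p\le cy$ and left derivative at most $v$. So under $\pi_0$ our type
buys at least $y$ and pays at least $p$. Finally,
$\pi(y)=\pi_0(\bar xy)/\bar x$ is a pricing function, and it multiplies
every type's quantity and payment by $1/\bar x\ge1$. \qed

\subsection*{Proof of Theorem~\ref{thm:single}}

Types with $c<\kappa$ have $p-\kappa x\le0$ in every truthful mechanism,
and buy nothing if $\pi'\ge\kappa$. Discard them. Replace every other type
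by $(v-\kappa,c-\kappa)$ and every payment by $p-\kappa x$. Utilities and
affordability are unchanged. We may therefore take $\kappa=0$, with types
distributed according to a measure of total mass at most one. Write
$\Rev(\pi)$ for~\eqref{eq:profit}, and define
\[
W(a)=\sup\{\Rev(\pi):\pi(1)\le a\}.
\]
We show that this function has all the stated properties, and then prove
uniqueness.

\paragraph{Step 1: Attainment.}
If $\pi(1)\le a$, then $\pi'(x)\le a/(1-x)$. By Helly's theorem, the
marginal prices of a maximizing sequence converge almost everywhere
along a subsequence. The average prices converge at each $x<1$ by
dominated convergence, and the limit has $\pi(1)\le a$ by Fatou's lemma.
The function $R$ is upper semicontinuous and bounded by $\E[v]$. Fatou's
lemma again shows that the limit attains $W(a)$.

\paragraph{Step 2: Concavity.}
Identify $\pi$ with the distribution $\mu$ of $\pi'(x)$ for uniform $x$, so
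that $\pi(1)$ is the mean of $\mu$. We claim that
\begin{equation}\label{eq:lp}
p_\mu(v,c)=\max\left\{\int u\,d\eta(u):\ 0\le\eta\le\mu,\ \
\eta((v,\infty))=0,\ \ \int(u-c)\,d\eta(u)\le0\right\}.
\end{equation}
The units that the bidder buys form a feasible $\eta$. If she buys all
units priced at most $v$, this $\eta$ is optimal. Otherwise her cap binds
and she pays $cx_\mu$. Take any feasible $\eta$, of mass $y$. The cheapest
$y$ units have prices at most $v$ and cost no more than $\eta$ does. Hence
$y\le x_\mu$ and $\int u\,d\eta\le cy\le cx_\mu$, proving the claim.

The constraints in~\eqref{eq:lp} are jointly linear in $(\eta,\mu)$. So
each payment is concave in $\mu$, and $W$ is concave. It is also
nondecreasing with $0\le W(a)\le a$, and hence Lipschitz.

\paragraph{Step 3: The tangent inequality.}
Fix $a>0$. A posted price gives $W(a)\ge R(a,a)$. For $u>a$ and small
$\varepsilon>0$, define $b$ by $a=(1-\varepsilon)b+\varepsilon u$. Let $\mu$
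attain $W(b)$, and consider $(1-\varepsilon)\mu+\varepsilon\delta_u$, whose
mean is at most $a$. By~\eqref{eq:lp}, every type pays at least
$(1-\varepsilon)p_\mu$. A type with $v\ge u$ and $c\ge a$ can afford every
quantity, so she buys all units priced at most $v$. She pays at least
$(1-\varepsilon)p_\mu+\varepsilon u$. Therefore
$W(a)\ge(1-\varepsilon)W(b)+\varepsilon R(u,a)$. Since
$a-b=\varepsilon(u-b)$, this reads
\[
W(b)+(u-b)\frac{W(a)-W(b)}{a-b}\ge R(u,a).
\]
Letting $\varepsilon\downarrow0$ gives the inequality in \textbf{(T)} for
every $a>0$.

\paragraph{Step 4: Equality.}
Let $\pi(1)<\infty$. The average price $a(x)$ is locally Lipschitz on
$(0,1)$. It is constant on an initial interval, possibly empty, and
strictly increasing afterwards. So only countably many $x$ beyond that
interval are mapped to kinks of $W$. The function $xW(a(x))$ is absolutely
continuous, with derivative $W(a)+(\pi'-a)W'(a)$ almost everywhere. Hence
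\begin{equation}\label{eq:gap}
W(\pi(1))-\Rev(\pi)
=\int_0^1\bigl[W(a)+(\pi'-a)W'(a)-R(\pi',a)\bigr]\,dx ,
\end{equation}
and the integrand is nonnegative by Step~3.

Let $E$ be the set of $a>0$ at which $W'(a)>0$ but no $u$ gives equality.
Take $a_1\in E$ and a pricing function attaining $W(a_1)$. It has
$\pi(1)=a_1$ because $W'(a_1)>0$, so the integrand in~\eqref{eq:gap}
vanishes almost everywhere. It is not linear, since otherwise $u=a_1$
would give equality. Thus $a(x)$ takes all values in some interval
$(a_0,a_1)$. Locally Lipschitz maps preserve null sets, so $E$ is null in
this interval. The union of all these open intervals meets $E$ in a null
set. Any other point of $E$ is the right endpoint of one of the countably
many components of the union. So $E$ is null, and \textbf{(T)} holds almost
everywhere.

\paragraph{Step 5: Optimality.}
For almost every $a$ with $W'(a)>0$, equality in \textbf{(T)} gives
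\begin{equation}\label{eq:tail}
W(a)\le\sup_{u\ge a}R(u,a)\le\E\bigl[v\,\mathbf 1\{c\ge a\}\bigr].
\end{equation}
The right side tends to zero as $a\to\infty$. So $W'$ cannot stay
positive, and $W$ has a smallest maximizer $z$. This proves part~1. If
$\pi(1)=\infty$, then
$\Rev(\pi)=\lim_{y\uparrow1}y\Rev(\pi(y\,\cdot)/y)\le W(z)$. Thus every
pricing function earns at most $W(z)$, and Lemma~\ref{lem:reduction} gives
part~2. A pricing function attaining $W(z)$ with $\pi(1)\le z$ has
$\pi(1)=z$, by the minimality of $z$. Part~3 now follows
from~\eqref{eq:gap}.

\paragraph{Step 6: Uniqueness.}
Let $W_1$ and $W_2$ be two solutions. At almost every $a$ with
$W_1(a)>W_2(a)$ we have $W_1'(a)\le W_2'(a)$. This is clear if
$W_1'(a)=0$. Otherwise, take $u$ giving equality for $W_1$ and subtract
the inequality for $W_2$, to obtain
\[
0<W_1(a)-W_2(a)\le(u-a)\bigl(W_2'(a)-W_1'(a)\bigr).
\]
So $\max\{W_1-W_2,0\}$ is nonincreasing and starts at zero. Hence
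$W_1\le W_2$, and by symmetry $W_1=W_2$. \qed

\section{Proofs for Section~\ref{sec:sharing} (Sharing Auctions)}

We use the following standard properties of the greedy algorithm. Fix a
bidder $j$, and let $B'$ be the greedy basis of the other bidders. Let
$C_j$ be the set of $i\in B'$ such that $B'-i+j$ is a basis. Then
$1\le|C_j|\le k$. Bidder $j$ wins exactly when she outranks the
lowest-ranked member of $C_j$, and that member is then her replacement.
Otherwise $B=B'$. In particular, $\kappa_j=\min_{i\in C_j}c_i$. Also, a
basis has maximum weight if no single exchange increases its weight.

\subsection*{Proof of Lemma~\ref{lem:upper}}

Give weight $\kappa_i$ to each winner $i$ and weight $c_j$ to each loser
$j$. If $B-i+j$ is a basis, then $c_j\le\kappa_i$. So $B$ has maximum weight,
and every feasible $x$ satisfies
$\sum_{i\in B}\kappa_ix_i+\sum_{j\notin B}c_jx_j\le\sum_{i\in B}\kappa_i$.
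In a truthful mechanism $p_j\le c_jx_j$, and therefore
\begin{equation}\label{eq:pointwise}
\sum_{i=1}^np_i\le\sum_{i\in B}\kappa_i+\sum_{i\in B}(p_i-\kappa_ix_i).
\end{equation}
Conditional on the other types, $\kappa_i$ is fixed, and bidder $i$ has
her original distribution and faces a truthful single-bidder mechanism.
By part~2 of Theorem~\ref{thm:single}, the conditional expectation of
$\max\{p_i-\kappa_ix_i,0\}$ is at most $\Pi_i(\kappa_i)$. Taking
expectations in~\eqref{eq:pointwise} proves the lemma. \qed

\subsection*{Proof of Theorem~\ref{thm:sharing}}

\paragraph{Step 1: Feasibility and revenue.}
A winner has $v_i\ge c_i\ge\kappa_i$, so \textbf{(S1)} bounds her remainder
$\ell_i$ by $1/(k+1)$. For each winner $i$, serve with probability $\ell_i$
the basis in which $i$ is exchanged for her replacement. Serve $B$ with
the remaining probability. This lottery implements the allocation.

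The replacement of $i$ pays $\kappa_i(1-x_i)$ for the remainder of $i$, so
\eqref{eq:pointwise} holds with equality. Under $\pi_i^{\kappa_i}$, only
types with $c_i>\kappa_i$ generate profit, and all of them win. Hence,
conditional on the other types, bidder $i$ contributes $\Pi_i(\kappa_i)$ to
the last sum in~\eqref{eq:pointwise}. The revenue equals the bound.

\paragraph{Step 2: Losing reports.}
Truthful reporting gives an affordable outcome, and so nonnegative
utility. Fix a bidder $j$ of type $(v,c)$ and the other reports. A losing
report with cap $y$ has $y\le\kappa_j$. It makes $j$ the replacement of a
set $I(y)\subseteq C_j$ of winners, and this set grows with $y$. She
receives $\sum_{i\in I(y)}\ell_i(t_i,y)$ at unit price $y$. If $y>c$, the
outcome is empty or unaffordable. If $y\le c$, her utility is
\[
\sum_{i\in I(y)}\phi_i(y),\qquad
\phi_i(y)=\bigl[(v-y)y^\gamma\bigr]\bigl[y^{-\gamma}\ell_i(t_i,y)\bigr].
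\]
The first factor is nondecreasing for $y\le v\gamma/(1+\gamma)=v/\rho$, and
$c\le v/\rho$. The second is nondecreasing for $y\le c_i$ by
\textbf{(S3)}, and $\kappa_j\le c_i$ for $i\in C_j$. So for each $i\in C_j$,
the function $\phi_i$ is nonnegative and nondecreasing on
$[c_0,\min\{c,\kappa_j\}]$.

\paragraph{Step 3: Deviations.}
Suppose $j$ loses when truthful, so that $c\le\kappa_j$. By Step~2, no
other losing report is better. A winning report with cap above $\kappa_j$
has unit price above $\kappa_j$ by \textbf{(S2)}, and is unaffordable. If a
report with cap $\kappa_j$ wins, then $c<\kappa_j$, because winning depends
only on the cap. Its unit price is $\kappa_j$, so it too is unaffordable.

Suppose $j$ wins when truthful, so that $c\ge\kappa_j$. She receives her
best affordable outcome under $\pi_j^{\kappa_j}$, and every winning report
gives an outcome on the same pricing function. By Step~2, a losing
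report gives utility at most
\[
\sum_{i\in C_j}\phi_i(\kappa_j)\le(v-\kappa_j)\frac k{k+1}.
\]
By \textbf{(S1)}, she can obtain this much under $\pi_j^{\kappa_j}$. \qed

\section{Proofs for Section~\ref{sec:many} (Optimal Auctions for Many Bidders)}

Both proofs verify \textbf{(S1)}--\textbf{(S3)} for one bidder, whose index
we omit, and then apply Theorem~\ref{thm:sharing}. Subscripts $u$, $a$ and
$\kappa$ denote partial derivatives.

\subsection*{Proof of Theorem~\ref{thm:public}}

Let $\theta=3+4\gamma$. Since $c^\theta h(c)$ is nonincreasing,
\begin{equation}\label{eq:hazard}
(\theta-1)\bar H(c)\le ch(c),
\end{equation}
and so $c^{\theta-1}\bar H(c)$ is nonincreasing.

\paragraph{Step 1: The pricing function.}
Define
\[
\Gamma(a,\kappa)=a^{1+\gamma}\bar H(a)
-\gamma\int_\kappa^a(c-\kappa)c^\gamma h(c)\,dc .
\]
By~\eqref{eq:hazard},
$\Gamma_a=a^\gamma[(1+\gamma)\bar H(a)-(a+\gamma(a-\kappa))h(a)]<0$. Also
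$\Gamma(\kappa,\kappa)>0$, and the first term of $\Gamma$ tends to zero as
$a\to\bar c$. So $\Gamma(\cdot,\kappa)$ has a unique zero $z=z(\kappa)$,
which is continuously differentiable in $\kappa$. For $a\le z$, put
\[
W(a)=(a-\kappa)\bar H(a)+\int_\kappa^a(c-\kappa)(c/a)^\gamma h(c)\,dc ,
\]
and let $W$ be constant after $z$. On $[\kappa,z]$, differentiation gives
$W'(a)=a^{-1-\gamma}\Gamma\in[0,\bar H(a)]$ and
\[
W(a)+(ra-a)W'(a)=(ra-\kappa)\bar H(a)=R(ra,a).
\]
Here $R(u,a)=(u-\kappa)\bar H(\max\{a,u/r\})$. It has slope $\bar H(a)$ on
$[a,ra]$. It is nonincreasing afterwards, because for $c\ge\kappa$ the
elasticity of $rc-\kappa$ is at most $1+\gamma\le\theta-1$. Thus
\textbf{(T)} holds on $[\kappa,z]$ with touching point $ra$. For $a>z$, it
follows from $R(u,a)\le R(u,z)\le W(z)$.

Theorem~\ref{thm:single} and~\eqref{eq:quantity} now give the stated
pricing function and profit. A type with $c\ge\kappa$ buys
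$\min\{1,(c/z)^\gamma\}$ at unit price $\min\{c,z\}$. This proves
\textbf{(S2)}.

\paragraph{Step 2: Condition (S1).}
Let $\Lambda=\ln(z/\kappa)$. The quantity sold at cost is
$e^{-\gamma\Lambda}$. Substitute $c=ze^{-y}$ in $\Gamma(z,\kappa)=0$, and use
$h(c)\ge e^{\theta y}h(z)$ and~\eqref{eq:hazard}. This gives
\[
\frac1{2+4\gamma}\ge\gamma J(\Lambda),\qquad
J(\Lambda)=\int_0^\Lambda(e^{-y}-e^{-\Lambda})e^{(2+3\gamma)y}\,dy .
\]
By Jensen's inequality,
$J'(\Lambda)=e^{-\Lambda}\int_0^\Lambda e^{(2+3\gamma)y}dy
\ge\Lambda e^{3\gamma\Lambda/2}\ge\Lambda+\tfrac32\gamma\Lambda^2$. Hence
$J(\Lambda)\ge\Lambda^2(1+\gamma\Lambda)/2$, and
$(\gamma\Lambda)^2(1+\gamma\Lambda)\le\gamma/(1+2\gamma)<1/2$. It follows that
$\gamma\Lambda<0.6<\ln2$, which proves \textbf{(S1)} for $k=1$.

\paragraph{Step 3: Condition (S3).}
We have $z'=-\Gamma_\kappa/\Gamma_a$ and
$z+\gamma(z-\kappa)\le ze^{\gamma\Lambda}$. The same substitution gives
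\[
\frac{\kappa z'}z
\ge e^{-\Lambda}\,
\frac{\gamma\int_\kappa^z(c/z)^\gamma h(c)\,dc}{(z+\gamma(z-\kappa))h(z)}
\ge\gamma e^{-(1+\gamma)\Lambda}\int_0^\Lambda e^{\gamma y}e^{(2+2\gamma)y}\,dy
\ge e^{\gamma\Lambda}-1 .
\]
The last step uses Chebyshev's integral inequality for the two
increasing factors, and then Jensen's inequality for the second. For
$\kappa\le c<z$, the remainder $\ell=1-(c/z)^\gamma$ therefore satisfies
\[
\kappa\ell_\kappa=\gamma\frac{\kappa z'}z(c/z)^\gamma
\ge\gamma\bigl[(c/\kappa)^\gamma-(c/z)^\gamma\bigr]\ge\gamma\ell .
\]
For $c\ge z$ the remainder is zero. Since it is continuous in $\kappa$,
\textbf{(S3)} follows. \qed

\subsection*{Proof of Theorem~\ref{thm:private}}

We first locate the full price $z$ and show that the solution of
\textbf{(T)} is smooth. We then compute how it moves with the cost and
estimate the elasticity of the remainder. All limits are taken as
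$\rho\to\infty$ and are uniform in $\kappa\ge c_0$. The letter $C$ denotes
constants that depend only on the cap distribution.

From now on $g$ and $G=1-\bar G$ are the density and distribution function
of $r$ itself, on $[\rho,\bar r]$. By \textbf{(D2)}, $s^2g(s)\ge2\rho$ and
so $\bar G(s)\le2\rho/s-1$. Consequently
\begin{equation}\label{eq:shape}
\bar r\le2\rho,\qquad s^2\bar G(s)\le\rho^2,\qquad s^3g(s)\ge2\rho^2
\qquad(\rho\le s\le\bar r).
\end{equation}
Let $\psi(c)=ch(c)/\bar H(c)$, and let the monotonicity assumptions in
\textbf{(D1)} hold on $[c_1,\infty)$, with $c_1\ge c_0$. On that interval
$\psi\ge\alpha$, so $c^\alpha\bar H(c)$ is nonincreasing. Let $W$ and
$z>\kappa$ be given by Theorem~\ref{thm:single}, and put
\[
K=z/\kappa,\qquad L=\ln\bigl(\bar H(\kappa)/\bar H(z)\bigr).
\]

\paragraph{Step 1: Location of the full price.}
The function $S$ is continuous. Letting $a\downarrow z$ in \textbf{(T)} gives
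\begin{equation}\label{eq:top}
W(z)\ge R(u,z)\qquad\text{for all }u\ge z .
\end{equation}
Taking $u=\rho z$ and using $W(z)\le z\bar H(\kappa)$ shows that
\begin{equation}\label{eq:deep}
\bar H(z)\le\gamma\bar H(\kappa).
\end{equation}
Thus $z\to\infty$ and $L\to\infty$. Since $c^2h(c)$ eventually decreases to
zero, for large $\rho$ we have $z\ge c_1$ and
\begin{equation}\label{eq:small-density}
a^2h(a)\ge z^2h(z)\qquad(c_0\le a\le z).
\end{equation}

Let $a_1=\max\{2\kappa,c_1\}\le C\kappa$, and suppose $z>a_1$. Posting the
price $a_1$ gives $W(z)\ge a_1\bar H(a_1)/2$. On the other hand, letting
$a\uparrow z$ in~\eqref{eq:tail} gives
\[
W(z)\le2\rho\,\E\bigl[c\,\mathbf 1\{c\ge z\}\bigr]\le C\rho z\bar H(z)
\le C\rho a_1\bar H(a_1)(z/a_1)^{1-\alpha}.
\]
Hence $K\le C\rho^{1/(\alpha-1)}$, which also holds if $z\le a_1$. In
particular,
\begin{equation}\label{eq:logK}
\gamma\ln K\to0 .
\end{equation}

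By \textbf{(D1)} and compactness of $[c_0,c_1]$, we have $K^\alpha\le Ce^L$
and $\psi(z)\le C(z/c)^\beta\psi(c)$ for $c_0\le c\le z$. Therefore
\[
L=\int_\kappa^z\psi(c)\frac{dc}c\ge\frac{\psi(z)(1-K^{-\beta})}{C\beta}
\ge\frac{\psi(z)\ln K}{C(1+\beta\ln K)} .
\]
Since $\alpha>1$, it follows that
\begin{equation}\label{eq:margin}
K\psi(z)\ln K\le CL(1+L)e^{L/\alpha}=o(e^L).
\end{equation}

\paragraph{Step 2: Smoothness.}
On the strip $\rho a\le u\le\bar ra$ we have
$S=\bar H(a)-\int_a^{u/\rho}G(u/c)h(c)\,dc$. Put
\[
N=-S_u=\int_a^{u/\rho}g(u/c)h(c)\frac{dc}c,\qquad
M=-S_a=\bar G(u/a)h(a),\qquad
f=S_{ua}=\frac{g(u/a)h(a)}a .
\]
Since $g'(s)\ge-2g(s)/s$, we have $N_u\ge g(\rho)h(u/\rho)/u-2N/u$. Hence
\[
D:=-R_{uu}=2N+(u-\kappa)N_u>0
\]
on the closed strip.

For $\kappa<a\le z$ we have $W(a)>(a-\kappa)\bar H(a)$. To see this, sell
half of the item at marginal price $a-\varepsilon$ and half at
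$a+\varepsilon$, for small $\varepsilon>0$. Types with $c\ge a$ pay $a$, and
types with $a-\varepsilon<c<a$ add positive profit. So~\eqref{eq:ode} holds
for almost every $a\in(\kappa,z)$, with $W'(a)>0$.

We claim that, for large $\rho$, every maximizer of
$\sigma(u)=(R(u,a)-W(a))/(u-a)$ lies in $(\rho a,\bar ra)$. On $(a,\rho a]$ we
have $S=\bar H(a)$, so $\sigma'>0$ there. For $u\ge\bar ra$ we have
$S=\E[\bar H(u/r)]$, and we consider two cases.
\begin{itemize}
\item If $a\ge c_1$, then $u^\alpha S$ is nonincreasing for $u\ge\bar ra$. So
$R_u\le S\,(1-\alpha(1-1/\rho))<0$, and $\sigma'<0$ wherever $\sigma>0$.
\item If $a<c_1$, then $S\le\E[\bar H(a\bar\xi/\xi)]\le\bar H(a)-\delta$. By
compactness, $\delta>0$ can be chosen independently of $a$ and $\rho$.
Once $2\gamma<\delta$, the bound $W(a)\le a$ gives
\[
\sigma(u)\le(1+\gamma)(\bar H(a)-\delta)<\bar H(a)-\gamma\le\sigma(\rho a).
\]
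\end{itemize}
This proves the claim. Writing $\lambda=W'$, the maximizer $u$ satisfies
\begin{equation}\label{eq:system}
\lambda=R_u(u,a),\qquad W=R(u,a)-(u-a)\lambda .
\end{equation}

The function $\Phi=R-(u-a)R_u$ has $\Phi_u=(u-a)D>0$ on the strip, and
$\Phi=(a-\kappa)\bar H(a)$ at $u=\rho a$. Both $\Phi$ and $R_u$ are $C^1$ in
$(u,a,\kappa)$. They extend to $C^1$ functions near the strip, by extending
$g$ and $h$ slightly and keeping the formulas above. So $\Phi=W$ defines
$u$ as a $C^1$ function of $(a,W,\kappa)$, and $W'=R_u$ is a differential
equation with a $C^1$ right side and initial value $W(\kappa)=0$. By
continuity, it holds on all of $[\kappa,z]$. By smooth dependence on
initial values and parameters, $W$, $u$ and $\lambda$ are $C^1$ in
$(a,\kappa)$.

At $a=\kappa$ we have $u=\rho\kappa$ and $\lambda=\bar H(\kappa)$. At $a=z$,
\eqref{eq:top} and~\eqref{eq:system} give $\lambda=0$. We mark values at
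$a=z$ with a star. Since $z\ge c_1$ and $R_u=0$ there, the first case
above gives $u^*<\bar rz$, and so $M^*>0$.

\paragraph{Step 3: Dependence on the cost.}
Let $Q=-W_\kappa$. Differentiating the second equation
of~\eqref{eq:system}, and then the first, gives
\begin{align}
\lambda_a&=-\frac{(u-\kappa)M}{u-a},&
\lambda_\kappa&=\frac{Q-S}{u-a},\label{eq:lambda}\\
Du_a&=(u-\kappa)f+\frac{(a-\kappa)M}{u-a},&
-Du_\kappa&=\frac{Q-S}{u-a}-N .\label{eq:u}
\end{align}
In particular, $\lambda_a<0$ at $z$. So $z$, the first zero of $\lambda$, is
$C^1$ in $\kappa$, with
\begin{equation}\label{eq:zprime}
z'=\frac{Q^*-S^*}{(u^*-\kappa)M^*}.
\end{equation}

Also $u_a>0$, so~\eqref{eq:quantity} defines a convex pricing function
$\pi$, which is optimal by Theorem~\ref{thm:single}. Put
\[
\tau(a,\kappa)=\int_a^z\frac{ds}{u(s,\kappa)-s}.
\]
Since $u(s,\kappa)\ge\rho s$, we have $\tau\le\gamma\ln K$. The quantity sold
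at cost is $x_0=e^{-\tau(\kappa,\kappa)}$, which tends to one
by~\eqref{eq:logK}. This proves \textbf{(S1)}. A type with $c>\kappa$ has
$v>\rho\kappa=u(\kappa,\kappa)$, so she buys more than $x_0$. This proves
\textbf{(S2)}.

We next show that $u_\kappa\le0$. Differentiating $W=0$ along $a=\kappa$
gives $Q=\bar H(\kappa)$ there. By~\eqref{eq:lambda},
$Q_a=-\lambda_\kappa=(S-Q)/(u-a)$. Write $S(y)=S(\pi'(y),a(y))$, which is
nonincreasing in $y$ and equals $\bar H(\kappa)$ for $y\le x_0$. Along
$a=a(x)$, the derivative of $xQ$ is $S(x)$, and by~\eqref{eq:system} the
derivative of $xW$ is $(\pi'(x)-\kappa)S(x)$. Hence
\begin{equation}\label{eq:QW}
xQ=\int_0^xS(y)\,dy,\qquad xW=\int_0^x(\pi'(y)-\kappa)S(y)\,dy .
\end{equation}
With $u=\pi'(x)$ and $x>x_0$, it follows that
\[
(u-\kappa)Q-W=\frac1x\int_0^x(u-\pi'(y))S(y)\,dy\ge(u-a)S .
\]
Equations~\eqref{eq:system} also give
$W=(a-\kappa)S+(u-a)(u-\kappa)N$. Substituting this yields
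$Q-S\ge(u-a)N$, and so $u_\kappa\le0$ by~\eqref{eq:u}. Finally,
\eqref{eq:QW} and~\eqref{eq:deep} give
\begin{equation}\label{eq:Qbounds}
Q-S\le\bar H(\kappa),\qquad Q^*-S^*\ge(x_0-\gamma)\bar H(\kappa).
\end{equation}

\paragraph{Step 4: Elasticity of the remainder.}
Let $\Omega=\bar H(\kappa)/(\rho^2z^2h(z))$. Since $u_\kappa\le0$,
\eqref{eq:zprime}, \eqref{eq:Qbounds} and~\eqref{eq:shape} give
\begin{equation}\label{eq:gain}
\tau_\kappa\ge\frac{z'}{u^*-z}
\ge\frac{(x_0-\gamma)\bar H(\kappa)}{(u^*)^2\,\bar G(u^*/z)h(z)}
\ge(x_0-\gamma)\Omega .
\end{equation}
With $s=u/a$, we have
$(u-a)^2(u-\kappa)f\ge(1-1/\rho)^3s^3g(s)a^2h(a)$. So \eqref{eq:u},
\eqref{eq:Qbounds}, \eqref{eq:shape} and~\eqref{eq:small-density} give
\begin{equation}\label{eq:loss}
\frac{-u_\kappa}{u_a(u-a)}\le\frac{Q-S}{(u-a)^2(u-\kappa)f}
\le\frac{\Omega}{2(1-1/\rho)^3}.
\end{equation}

Fix a type $(v,c)$, and let $\kappa$ vary in $[c_0,c]$. Her remainder is
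the larger of $1-e^{-Y_1}$ and $1-e^{-Y_2}$, defined as follows. The cap
gives $Y_1=\tau(c,\kappa)$ if $c<z$, and $Y_1=0$ otherwise. The valuation
gives $Y_2=\tau(A,\kappa)$ if $v<u^*$, where $A\in[\kappa,z)$ solves
$u(A,\kappa)=v$, and $Y_2=0$ otherwise. Both are continuous in $\kappa$.
Where they are positive,
\[
Y_1'=\tau_\kappa,\qquad Y_2'=\tau_\kappa-\frac{-u_\kappa}{u_a(u-a)}\bigg|_{a=A}.
\]
By~\eqref{eq:gain} and~\eqref{eq:loss}, both derivatives are at least
$\Omega/3$ for large $\rho$.

Let $Y$ be either function, at a point where it is positive. By
\eqref{eq:margin}, and then by $Y\le\gamma\ln K\to0$, for large $\rho$ we have
\[
\kappa Y'\ge\frac{\kappa\Omega}3=\frac{e^L}{3\rho^2K\psi(z)}
\ge2\gamma^2\ln K\ge\gamma(e^Y-1).
\]
This says that $\kappa^{-\gamma}(1-e^{-Y})$ has nonnegative derivative
wherever it is positive. Being continuous and nonnegative, it is
nondecreasing. The maximum of two nondecreasing functions is
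nondecreasing, so \textbf{(S3)} holds.

Each requirement that $\rho$ be large depended only on $k$ and on this
bidder's pair $(h_i,g_i)$. Taking the largest threshold over the pairs
that occur completes the proof. \qed

\clearpage
\end{document}
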